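# Local memory bounds the intrinsic decoherence time of isolated quantum systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive rigorous bounds on the intrinsic decoherence time, the time at which the per-site return probability of an isolated system first falls below a threshold. For basis states prepared with arbitrarily small independent errors, we bound this probability from below by an explicit function of the Hamming distance. The bound holds for every Hamiltonian, system size, and time. It implies that the decoherence time grows at least as a stretched exponential of the disorder in the Heisenberg and interacting Anderson chains, and faster than any power in the interacting Aubry-André chain. It also implies the conjectured divergence of the decoherence time in strongly disordered chains that are many-body localized. For random chains, we prove that the thermodynamic limit exists at all times, with corrections of order $1/N$. For Lorentzian disorder, we obtain a lower bound linear in the disorder strength without any preparation error.

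## I. Introduction

An isolated quantum system can lose the memory of its initial state through its own interactions. This loss can be monitored locally, through the magnetization or the density imbalance, or globally, through the return probability. The second diagnostic is much harder to control. For $N$ qubits the return amplitude is exponentially small in $N$, and interference can make it vanish. Its zeros underlie dynamical quantum phase transitions [1] and occur even in localized systems [2,3].

Wu, Deng, Li, and Das Sarma [4] defined an intrinsic decoherence time $T_{\rm site}$ by thresholding the $N$th root of the return probability. Diagonalizing short chains, they found that $T_{\rm site}$ depends weakly on $N$ and grows with disorder, as do the relaxation times of local observables. They expected it to diverge under many-body localization.

Rigorous work has since advanced mostly on the local side [5,6], including recent proofs of localization under an assumption on level statistics [7,8]. For the return probability, the strongest general result we know is the cluster expansion of Wild and Alhambra [9], which is restricted to times shorter than an inverse local energy scale. Pain, Khanwal, and Roy [10] related the late-time return probability to spin autocorrelations by a saddle-point analysis. Sriram, Pal, and Santos [11] showed that an echo leaves its prethermal plateau no later than local observables do. A lower bound on $T_{\rm site}$ requires an inequality in the opposite direction.

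In this paper we prove such an inequality. We allow each qubit a random preparation error of probability at most $\varepsilon$, in the spirit of smoothed analysis [12]. We find that a small Hamming distance from the initial configuration then forces the per-site return probability to be close to one, whatever the dynamics. The error enters the cost only through $\ln(1/\varepsilon)$ and can be taken extremely small.

We apply the inequality to all four models of Ref. [4]. For the Heisenberg and Anderson chains with coupling $J$ and strong disorder $W$, it gives $T_{\rm site}\ge W^{-1}\exp[\frac14(W/J)^{1/50}]$ for every $N$, with no assumption on level statistics. Our estimates of local observables adapt established perturbative methods. What is new is that they now control the return probability.

Section II proves the inequality and derives the divergence of $T_{\rm site}$ under localization. Section III treats the thermodynamic limit. We turn to the Ising model in Sec. IV, the Heisenberg and Anderson models in Sec. V, and the Aubry-André model in Sec. VI. Section VII deals with error-free states, and Sec. VIII concludes.

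## II. Intrinsic decoherence and the Hamming distance

We fix a reference configuration in the $\sigma^z$ basis, such as the Néel state, and label the local bases so that it reads $|\mathbf 0\rangle=|0\cdots0\rangle$. We write $n_i=|1\rangle\langle1|_i$, and $|S\rangle$ for the configuration with the sites in $S$ flipped. The prepared state is

$$|\psi\rangle=\bigotimes_{i=1}^N\left(\sqrt{1-u_i}\,|0\rangle+\sqrt{u_i}\,e^{i\varphi_i}|1\rangle\right),\tag{1}$$

with independent uniform variables $u_i\in[0,\varepsilon]$ and $\varphi_i\in[0,2\pi)$, where $0<\varepsilon<1$. The density matrix $\rho_i$ of each qubit is thus uniform on a cap covering a fraction $\varepsilon$ of the Bloch sphere.

Let $U=e^{-iHt}$ and $G=\langle\psi|U|\psi\rangle$. Following Ref. [4], we define

$$R_{\rm site}(t)=\llbracket|G|^{2/N}\rrbracket,\qquad \mathcal D(t)=\frac1N\sum_i\llbracket\langle\mathbf 0|U^\dagger n_iU|\mathbf 0\rangle\rrbracket,\tag{2}$$

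together with $T_{\rm site}=\inf\{t:R_{\rm site}(t)<R_0\}$ and $T_{\mathcal D}=\inf\{t:\mathcal D(t)>\mathcal D_0\}$. The brackets average over the errors, the disorder, and the reference configuration if it is random. The Hamming distance $\mathcal D$ refers to the error-free state. Below, $C$ and $c$ denote positive constants independent of $N$.

Jensen's inequality gives $R_{\rm site}\ge e^{-f}$, where $f=-N^{-1}\llbracket\ln|G|^2\rrbracket$. Our main result is that *for every $N$ and every unitary $U$ independent of the preparation errors,*

$$f\le\mathcal D\ln\frac{e^2}{\varepsilon}+7\,\mathcal S(\mathcal D)+36\sqrt\varepsilon,\tag{3}$$

*where $\mathcal S(x)=-x\ln x-(1-x)\ln(1-x)$.*

The proof starts from two facts about one qubit. For every nonzero $2\times2$ matrix $M$,

$$\llbracket\ln|\mathrm{tr}M\rho_i|^2\rrbracket\ge\ln|\langle1|M|0\rangle|^2-\ln(e^2/\varepsilon),\tag{4}$$

$$\llbracket|\mathrm{tr}M\rho_i|^{-1/2}\rrbracket\le4\varepsilon^{-1/2}\|M\|^{-1/2}.\tag{5}$$

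For Eq. (4), note that $e^{i\varphi_i}\mathrm{tr}M\rho_i$ is a polynomial in $e^{i\varphi_i}$ with constant term $\sqrt{u_i(1-u_i)}\langle1|M|0\rangle$. We apply Jensen's formula and use $\llbracket\ln u_i\rrbracket=\ln\varepsilon-1$ and $\llbracket\ln(1-u_i)\rrbracket\ge-1$.

For Eq. (5), let $w\ge\|M\|/2$ be the maximum of $|\mathrm{tr}M\rho|$ on the Bloch sphere, and choose the phase of $M$ so that the real part attains it. On the whole sphere, $\mathrm{Re}\,\mathrm{tr}M\rho$ is uniformly distributed on an interval ending at $w$. It therefore lies in $[-\eta w,\eta w]$ with probability at most $2\eta$. On the cap, the ratio $\|M\|/|\mathrm{tr}M\rho_i|$ then exceeds $y^2$ with probability at most $\min\{1,4/(\varepsilon y^2)\}$. Integration over $y$ gives Eq. (5).

Tensorizing such estimates, as in Mahler's coefficient inequality [13], loses a fixed factor on every site. We avoid this loss by complex interpolation, a device familiar from Remez-type estimates for analytic functions [14]. Fix $U$ and a set $S$ with $p_S=|\langle S|U|\mathbf 0\rangle|^2>0$. For complex $\tau$, define

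$$A_i(\tau)=\begin{cases}|0\rangle\langle1|,&i\in S,\\(1-\tau)\rho_i+\tau|0\rangle\langle0|,&i\notin S,\end{cases}\qquad \Phi(\tau)=\frac1N\Big\llbracket\ln\Big|\mathrm{tr}\Big[U\bigotimes_iA_i(\tau)\Big]\Big|^2\Big\rrbracket.\tag{6}$$

The trace is a polynomial in $\tau$, so $\Phi$ is subharmonic, and $\Phi(1)=N^{-1}\ln p_S$. With all other factors fixed, the trace has the form $\mathrm{tr}MA_i$, where $M$ is independent of $\rho_i$. Applying Eq. (4) to the sites of $S$ in turn gives

$$f\le-\Phi(0)+\frac{|S|}{N}\ln\frac{e^2}{\varepsilon}.\tag{7}$$

We next bound $\Phi$ on a large circle. For $i\notin S$, the Hilbert-Schmidt norm and the determinant are

$$\|A_i\|_2^2=1-2u_i\,\mathrm{Re}[\bar\tau(1-\tau)],\qquad \det A_i=u_i\tau(1-\tau).$$

The trace norm thus obeys $\|A_i\|_1^2=\|A_i\|_2^2+2|\det A_i|\le1+4u_i|\tau||1-\tau|$. For $i\in S$ it equals one. Since $\|U\|=1$ and $\llbracket u_i\rrbracket=\varepsilon/2$,

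$$\Phi(\tau)\le4\sqrt\varepsilon\qquad\text{for }|\tau|=\varepsilon^{-1/4}.\tag{8}$$

On a small circle we compare with $\Phi(0)$, changing the factors with $i\notin S$ one at a time. Each change has trace norm at most $2|\tau|\sqrt\varepsilon$. It multiplies the modulus of the trace by at most $1+2|\tau|\sqrt\varepsilon\,\|M\|/|\mathrm{tr}M\rho_i|$. Using $\ln(1+y)\le\sqrt y$ and Eq. (5), we obtain

$$\Phi(\tau)\le\Phi(0)+8\sqrt{2\varepsilon}\qquad\text{for }|\tau|=\varepsilon^{3/2}.\tag{9}$$

Seen from $\tau=1$, the inner circle has harmonic measure $1/7$ in the annulus between the two circles. The three-circles theorem therefore gives

$$7\Phi(1)\le\Phi(0)+(24+8\sqrt2)\sqrt\varepsilon.$$

Combining this with Eq. (7), we find

$$f\le\frac{|S|}{N}\ln\frac{e^2}{\varepsilon}-\frac7N\ln p_S+36\sqrt\varepsilon.\tag{10}$$

We now average over $S$ with weights $p_S$. The mean of $|S|/N$ is $\mathcal D$, and subadditivity and concavity of entropy give $-\sum_Sp_S\ln p_S\le N\mathcal S(\mathcal D)$. This proves Eq. (3) for fixed $U$. Its right side is concave in $\mathcal D$, so it survives the remaining averages.

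The coefficient of $\mathcal D\ln(1/\varepsilon)$ is optimal. If $U$ applies $\sigma^x$ to $\mathcal DN$ sites, direct integration gives $f\ge\mathcal D\ln(e/\varepsilon)$. At $\varepsilon=0$ a single flip makes $G$ vanish, so an inequality of this generality requires some randomization.

Given a threshold $0<R_0<1$, we call $\varepsilon$ *admissible* if $72\sqrt\varepsilon\le\ln(1/R_0)$. We then choose $0<\mathcal D_0\le1/2$ with $\mathcal D_0\ln(e^2/\varepsilon)+7\mathcal S(\mathcal D_0)\le\frac12\ln(1/R_0)$. Equation (3) yields

$$T_{\rm site}\ge T_{\mathcal D}\tag{11}$$

for all Hamiltonians and all $N$.

This settles the behavior deep in a localized phase. If $\tilde n_x$ is any approximation to $n_x$, then in the Heisenberg picture

$$\|n_x(t)-n_x\|\le2\|\tilde n_x-n_x\|+t\,\|[H,\tilde n_x]\|.\tag{12}$$

Hence *$T_{\rm site}=\infty$ whenever there are conserved operators $\tilde n_x$ whose mean distance from $n_x$ is at most $\mathcal D_0/2$.*

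Such operators follow from the work of De Roeck, Hannani, and Huveneers [7]. They consider $H=\sum_xh_x\sigma_x^z+\sum_I\gamma^{|I|}\xi_IW_I$, with fixed Hermitian terms $\|W_I\|\le1$ on intervals $I$ and independent $h_x,\xi_I$ uniform on $[0,1]$. They assume limited level attraction: each segment of $m$ sites has a level spacing below $\eta$ with probability at most $C_0^m\eta^\nu$.

For small $\gamma$, their Theorem 1 and Corollaries 1 and 3 provide a diagonalizing unitary $Y$ with the following property at each site $x$, except with probability $O(\gamma^c)$. The operator $Y^\dagger\sigma_x^zY$ is within $O(\gamma^c)$ of an operator on site $x$, and its diagonal entries are within $O(\gamma^c)$ of those of $\sigma_x^z$. Since its norm is one, the off-diagonal entries of the one-site operator are $O(\gamma^{c/2})$. The conserved operator $Yn_xY^\dagger$ is therefore within $O(\gamma^{c/2})$ of $n_x$. Under their assumption, $T_{\rm site}$ is thus infinite for all $N$ below a fixed nonzero coupling.

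## III. System-size dependence

We now consider open chains

$$H=\frac12\sum_{i=1}^Nh_i\sigma_i^z+\sum_{i=1}^{N-1}V_i,\qquad\llbracket\|V_i\|\rrbracket\le J,\tag{13}$$

where $V_i$ acts on sites $i$ and $i+1$. The fields and the bonds form two independent sequences of independent, identically distributed variables. In this section the reference is the Néel state and $N$ is even. We show that *at every time there is a limit $R_\infty(t)$ with*

$$|R_{\rm site}(t)-R_\infty(t)|\le\frac{C(Jt,\varepsilon)}{N},\tag{14}$$

*where the constant is increasing in $t$ and independent of the field distribution.*

Let $\rho=\bigotimes_i\rho_i$, and let $B$ be supported on $m$ sites. On those sites we expand $\rho B$ in $4^m$ products of matrix units, with coefficients bounded by $\|B\|$. Applying Eq. (5) site by site to each product gives, for the average over errors,

$$\Big\llbracket\Big|\frac{\mathrm{tr}\,U\rho B}{\mathrm{tr}\,U\rho}\Big|^{1/2}\Big\rrbracket\le(16/\sqrt\varepsilon)^m\|B\|^{1/2}.\tag{15}$$

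Now remove the bond $V_j$, and denote the new evolution and amplitude by $U'$ and $G'$. With $B=UU'^\dagger$, we have $G=\mathrm{tr}\,U'\rho B$ and $G'=\mathrm{tr}\,U\rho B^\dagger$. Let $B^{(r)}$ be the corresponding unitary for the chain restricted to $[j-r,j+1+r]$.

The generator of $B$ is the time-evolved operator $V_j$. Adding one bond to the Hamiltonian changes an evolved operator by at most the time integral of its commutator with that bond. Iterating this estimate along the chain gives the Lieb-Robinson bound [15]

$$\|B^{(r)}-B^{(r-1)}\|\le\frac{2^rt^{r+1}}{(r+1)!}\sum_\pm\prod_{k=0}^r\|V_{j\pm k}\|.\tag{16}$$

Its average is at most $(2Jt)^{r+1}/(r+1)!$. We telescope $B$ and use Eq. (15) on each term:

$$\llbracket|G/G'|^{\pm1/2}\rrbracket\le\frac{256}{\varepsilon}+\sum_{r\ge1}\Big(\frac{256}{\varepsilon}\Big)^{r+1}\sqrt{\frac{(2Jt)^{r+1}}{(r+1)!}}<\infty.\tag{17}$$

Cutting a bond therefore changes $\ln|G|^2$ by a random amount with bounded first and second moments.

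The cut amplitude factorizes. Hence $a_N=\llbracket\ln|G|^2\rrbracket$ satisfies $|a_{M+N}-a_M-a_N|\le C$ for even $M,N$. It follows that $a_N/N$ has a limit $-f_\infty$ and differs from it by at most $C/N$.

To control fluctuations, cut both bonds at site $i$ and discard that site. The result does not depend on $(h_i,V_i,\rho_i)$. By Eqs. (5) and (17), the change in $\ln|G|^2$ has bounded second moment. The Efron-Stein inequality [16] then gives $\mathrm{Var}\,X\le C/N$ for $X=N^{-1}\ln|G|^2$. Since $X\le0$, Taylor's theorem gives $0\le\llbracket e^X\rrbracket-e^{\llbracket X\rrbracket}\le\frac12\mathrm{Var}\,X$. This proves Eq. (14) with $R_\infty=e^{-f_\infty}$.

Let $T_\infty(R_0)$ be the threshold time of $R_\infty$. Within any bounded time window, Eq. (14) places $T_{\rm site}$ between $T_\infty(R_0+C/N)$ and $T_\infty(R_0-C/N)$. The function $T_\infty$ is monotone in $R_0$, so it is continuous outside a countable set and differentiable almost everywhere it is finite. Thus $T_{\rm site}\to T_\infty$ for all but countably many thresholds. For almost every threshold with $T_\infty<\infty$,

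$$T_{\rm site}=T_\infty+O(1/N),\tag{18}$$

in agreement with the fits of Ref. [4].

Equation (14) also shows that growth with disorder requires a condition on the threshold. Put $h_i=Wg_i$, with a fixed continuous distribution of $g_i$, and take $t=1/W$. At fixed $N$ the bonds drop out as $W\to\infty$. Since Eq. (14) is uniform in this limit,

$$R_\infty(1/W)\to\exp\llbracket\ln|1-u_i+u_ie^{ig_i}|^2\rrbracket<1.$$

For thresholds between this value and one, $0<T_\infty\le1/W$ at large $W$. Such thresholds detect only the precession of the preparation errors, and admissibility excludes them.

## IV. Transverse-field Ising model

The first model of Ref. [4] is

$$H=\sum_{i<j}J_{ij}\sigma_i^x\sigma_j^x+\frac12\sum_ih_i\sigma_i^z,\tag{19}$$

with independent $h_i$ uniform on $[h_0-W,h_0+W]$. We only require $\sum_j|J_{ij}|\le J$, which covers the inverse-cube couplings used there.

For each $j$, the derivative of $n_i$ contains the four operators $O=\sigma_i^\pm\sigma_j^\pm$, with coefficients of modulus $|J_{ij}|$. Each obeys $|d\langle O\rangle/dt-i\omega\langle O\rangle|\le4J$, where $\omega=\pm h_i\pm h_j$. Its time integral is therefore bounded by $\min\{t,(2+4Jt)/|\omega|\}$. The density of $|\omega|$ is at most $1/W$, so

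$$\mathcal D(t)\le\frac{8J(1+2Jt)}{W}\,[1+\ln(1+Wt)].\tag{20}$$

For fixed admissible $\varepsilon$ and large $W/J$, Eq. (11) gives

$$T_{\rm site}\ge\frac{c\,W}{J^2\ln(W/J)}\tag{21}$$

for every reference configuration and every $N$.

This model also shows that an infinite decoherence time need not come from disorder. Take the all-down reference state and $h_0>W$. Energy conservation and $|\langle\sigma_i^x\sigma_j^x\rangle|\le\sqrt{\langle n_i\rangle}+\sqrt{\langle n_j\rangle}$ give $(h_0-W)\mathcal D\le J\sqrt{\mathcal D}$ at all times. Hence $T_{\rm site}=\infty$ once $h_0-W\ge J/\sqrt{\mathcal D_0}$, even at $W=0$.

## V. Heisenberg and interacting Anderson models

With open boundaries, both models have the form (13), with fields whose probability density is at most $1/W$. In the Heisenberg model $V_i=J_i\mathbf S_i\cdot\mathbf S_{i+1}$, and Gaussian fields of width $\sigma_h$ correspond to $W=\sqrt{2\pi}\sigma_h$. In the Anderson model $W$ is the width of the box distribution, and Eq. (1) refers to the Jordan-Wigner qubits.

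We show below that for large $W/J$, every reference configuration, and every $N$,

$$\mathcal D(t)\le C(J/W)^{1/50}\qquad\text{if }Wt\le\exp[\tfrac14(W/J)^{1/50}].\tag{22}$$

Equation (3) then has the following consequence. *Once $W/J$ exceeds a constant depending only on $R_0$,*

$$T_{\rm site}\ge W^{-1}\exp[\tfrac14(W/J)^{1/50}]\tag{23}$$

*for all $N$ and all admissible $\varepsilon\ge\exp[-(W/J)^{1/100}]$.*

Our proof of Eq. (22) is a truncated and cruder version of the schemes in Refs. [5,6]. Reference [6] proves a stronger localization statement for finite segments with uniformly distributed fields. We give the argument in full in order to cover Gaussian fields and unbounded bonds.

Set $W=1$, and let $\ell=2^p$ be the largest power of two not exceeding $J^{-1/50}$. Fix a site $x$, and let $\Lambda$ contain the sites at distance less than $\ell/2$ from it. By Markov's inequality, the norms of the bonds touching $\Lambda$ sum to at most $\ell^{-48}$, except with probability $1/\ell$. We fix such bonds and write $E=\frac12\sum_{i\in\Lambda}h_i\sigma_i^z$.

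We regard operators as functions of the fields and decompose them as $O=\sum_IO_I$, with $O_I$ supported on an interval $I\subset\Lambda$ of diameter $d_I$. Define

$$|O_I|=\sup_h\|O_I\|+\max_j\sup_h\|\partial_{h_j}O_I\|,\qquad\|O\|_\kappa=\sum_Ie^{\kappa d_I}|O_I|.\tag{24}$$

Assigning the commutator of overlapping terms to the union of their intervals gives $\|[A,O]\|_\kappa\le2\|A\|_\kappa\|O\|_\kappa$.

One step of the iteration rests on the following statement. Let $Z$ be diagonal and $O$ off-diagonal, both with Hermitian terms, and suppose that $\|Z\|_\kappa\le1/4$ with $\kappa\ge15$. Then there is an anti-Hermitian $A$, defined for all fields, such that

$$\|A\|_{\kappa-12}\le C\ell^{24}\|O\|_\kappa,\qquad[E+Z,A]=O,\tag{25}$$

where the equality holds except with probability $C\ell^{-2}$.

To construct $A$, choose a smooth real odd function $g$ with $g(\omega)=1/\omega$ for $|\omega|\ge1$. Write $g(\omega)=\int w(s)e^{i\omega s}ds$. Since $g$ and all its derivatives are square integrable, $\int|w(s)|(1+|s|)^3ds<\infty$. With $\delta_I=\ell^{-6}e^{-3d_I}$, set

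$$A=\sum_I\frac1{\delta_I}\int w(s)\,O_I(s/\delta_I)\,ds,\qquad O_I(t)=e^{it(E+Z)}O_Ie^{-it(E+Z)}.\tag{26}$$

This solves the commutator equation provided that every frequency $\omega$ of $E+Z$ between distinct configurations agreeing outside $I$ satisfies $|\omega|\ge\delta_I$.

We first check the norm. Only terms of $Z$ that meet $I=[a,b]$ affect $O_I(t)$. Let $O^{m,k}$ be the result of retaining those contained in $[a-m,b+k]$. Diagonal terms commute, so for $m,k\ge1$,

$$\begin{aligned}&O^{m,k}-O^{m-1,k}-O^{m,k-1}+O^{m-1,k-1}\\&\qquad=\big[(\mathcal U_L-1)(\mathcal U_R-1)+\mathcal U_L\mathcal U_R(\mathcal U_{LR}-1)\big]O^{m-1,k-1}.\end{aligned}\tag{27}$$

The three conjugations are generated by the retained terms that reach only the left end, only the right end, and both ends of $[a-m,b+k]$. In the norm $|\cdot|$, these generators are bounded by $e^{-\kappa m}$, $e^{-\kappa k}$, and $e^{-\kappa(m+k)}$.

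We write each $\mathcal U-1$ as the time integral of a commutator. Differentiating the remaining conjugations with respect to a field costs one more power of $t$. Thus Eq. (27) has norm at most $C(1+|t|)^3e^{-\kappa(m+k)}|O_I|$. For $m=0$ or $k=0$, the same bound holds with the corresponding difference omitted. These pieces sum to $O_I(t)$, and we assign each to $[a-m,b+k]$. Since $\delta_I^{-4}=\ell^{24}e^{12d_I}$, summation gives the norm bound in Eq. (25).

We next estimate the probability of a resonance. Let $q=\lceil\frac13\ln(1/\delta_I)\rceil$. Changing the spins farther than $q$ from $I$ shifts $\omega$ by at most $e^{-\kappa q}\le\delta_I$. It is therefore enough to require $|\omega|\ge2\delta_I$ for at most $4^{d_I+1+q}$ pairs of configurations. At a site $j$ where the two configurations differ, $|\partial_{h_j}\omega|\ge1/2$, so each requirement fails with probability at most $8\delta_I$. Using $4^q\le4\delta_I^{-1/2}$, the total failure probability is at most

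$$128\sum_I4^{d_I}\delta_I^{1/2}\le128\,\ell^{-2}\sum_{d\ge0}(4e^{-3/2})^d\le C\ell^{-2}.$$

This completes the proof of Eq. (25).

We now iterate with $\kappa_k=3+12(p-k)$. Initially $Z_0=0$, and $V^{(0)}$ is the sum of the bonds inside $\Lambda$. At step $k<p$, we split $V^{(k)}$ into diagonal and off-diagonal parts and obtain $A_k$ from Eq. (25) with $Z=Z_k$ and $O=V^{(k)}_{\rm od}$. For all fields we define

$$Z_{k+1}=Z_k+V^{(k)}_{\rm d},\qquad V^{(k+1)}=\int_0^1e^{s\,\mathrm{ad}A_k}\big[A_k,V^{(k)}-(1-s)V^{(k)}_{\rm od}\big]ds.\tag{28}$$

Whenever the commutator equation holds, conjugation by $e^{A_k}$ maps $E+Z_k+V^{(k)}$ to $E+Z_{k+1}+V^{(k+1)}$.

Put $y_k=C_1\ell^{24}\|V^{(k)}\|_{\kappa_k}$ with a sufficiently large constant $C_1$. As long as $y_k\le1$, Eqs. (25) and (28) give $\|A_k\|_{\kappa_{k+1}}\le y_k$ and $y_{k+1}\le y_k^2$. Since $e^{\kappa_0}\le e^3\ell^{18}$, we start from $y_0\le C\ell^{-6}\le1/\ell$. By induction $y_k\le\ell^{-2^k}$, and $\|Z_k\|_{\kappa_k}\le1/4$ throughout.

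Except with probability $Cp/\ell^2$, the unitary $Y=e^{A_{p-1}}\cdots e^{A_0}$ therefore diagonalizes the Hamiltonian on $\Lambda$ up to an error $\ell^{-\ell}$. The operator $\tilde n_x=Y^\dagger n_xY$ obeys $\|\tilde n_x-n_x\|_{\kappa=3}\le C/\ell$, and all its terms contain $x$. Those that touch a bond leaving $\Lambda$ have diameter at least $\ell/2-1$. Hence

$$\|[H,\tilde n_x]\|\le2\ell^{-\ell}+Ce^{-3\ell/2}\le e^{-\ell}.$$

Equation (12), together with the exceptional probabilities, gives $\mathcal D(t)\le C/\ell$ for $t\le e^{\ell/2}$. This proves Eq. (22).

## VI. Interacting Aubry-André model

Here the bonds in Eq. (13) are fixed and identical, and $h_j=2\lambda\cos(2\pi Qj+\phi)$, with $Q$ the golden ratio and $\phi$ uniform. We set $J=1$ and show that *for every positive integer $k$ and every fixed admissible $\varepsilon$,*

$$T_{\rm site}\ge\lambda^k\quad\text{for all }N\tag{29}$$

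*once $\lambda$ is large enough.* We use finite-order perturbation theory, as in proofs of asymptotic localization [17].

Restrict $H/\lambda$ to the sites within distance $k+2$ of $x$, and write it as $E+V/\lambda$. The level differences of $E$ are $2\,\mathrm{Re}(e^{i\phi}\sum_jm_jz^j)$, with $m_j\in\{0,\pm1\}$ not all zero and $z=e^{2\pi iQ}$. By the Gelfond-Schneider theorem $z$ is transcendental, so none of these sums vanishes. All level spacings therefore exceed $\eta$ except with probability $C_k\eta$, uniformly in $x$.

On this event, $k+1$ Schrieffer-Wolff steps diagonalize $E+V/\lambda$ through order $\lambda^{-k-1}$. Inverting $\mathrm{ad}E$ on off-diagonal operators preserves supports. By induction, the terms of order $\lambda^{-j}$ have diameter at most $j$.

Let $\tilde n_x$ be the inverse transform of $n_x$, truncated after order $\lambda^{-k-1}$. It is supported within distance $k+1$ of $x$, so it commutes with the omitted part of $H$. Thus $\|\tilde n_x-n_x\|\le C_{k,\eta}/\lambda$ and $\|[H,\tilde n_x]\|\le C_{k,\eta}\lambda^{-k-1}$. For $t\le\lambda^k$, Eq. (12) gives $\mathcal D(t)\le C_k\eta+3C_{k,\eta}/\lambda$. Choosing first $\eta$ small and then $\lambda$ large proves Eq. (29).

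The argument uses only that the spectrum of $E$ in a finite box is almost surely simple, with a translation-invariant distribution. It therefore also gives superpolynomial decoherence times for independent, identically distributed continuous fields with bounded nearest-neighbor couplings in any dimension.

## VII. Interacting Lloyd model

For Lorentzian disorder [18], the fields themselves can prevent accidental cancellations. We take $\varepsilon=0$ and $H=\frac12\sum_ih_i\sigma_i^z+\sum_bV_b$. The fixed Hermitian terms $V_b$ act on pairs of sites of any graph, with $\sum_{b\ni i}\|V_b\|\le J$. We show that *for independent Lorentzian fields of half-width $W\ge100J$ and every reference configuration,*

$$R_{\rm site}(t)\ge e^{-15J^2t/W},\qquad T_{\rm site}\ge\frac{W}{15J^2}\ln\frac1{R_0}.\tag{30}$$

After dropping a constant and absorbing signs into the fields, the field term is $\sum_ih_in_i$. The amplitude $G$ is then entire in the fields and bounded by one when all $\mathrm{Im}\,h_i\le0$. As in Herman's subharmonicity method [19], Poisson's inequality in each variable gives

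$$\llbracket\ln|G|\rrbracket\ge\ln|G_*|.\tag{31}$$

Here $G_*$ is evaluated at $h_i=\bar h_i-iW$, where $\bar h_i$ is the center of the distribution.

We control this damped evolution with the ansatz of Kirkwood and Thomas [20,21]. While $G_*\ne0$, the evolved vector has a unique representation $G_*e^\Gamma|\mathbf 0\rangle$, with $\Gamma=\sum_{S\ne\emptyset}\Gamma_S\prod_{i\in S}|1\rangle\langle0|_i$. The Schrödinger equation becomes

$$\dot\Gamma_S=-\sum_{j\in S}(W+i\bar h_j)\Gamma_S-i\sum_b\langle S|\chi_b\rangle,\qquad\frac{\dot G_*}{G_*}=-i\sum_b\langle\mathbf 0|\chi_b\rangle,\tag{32}$$

where $|\chi_b\rangle=e^{-\Gamma}V_be^\Gamma|\mathbf 0\rangle$.

Let $\mu_i=\sum_{S\ni i}|\Gamma_S|$ and $\mu=\max_i\mu_i$. Only sets meeting $b$ contribute to $\chi_b$, and the absolute column sums of $V_b$ are at most $2\|V_b\|$. The moduli of the components of $\chi_b$ thus sum to at most $2\|V_b\|e^{4\mu}$.

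For $i\notin b$, a component with site $i$ flipped needs a factor $\Gamma_S$ with $i\in S$ and $S\cap b\ne\emptyset$. These components sum to at most $4\|V_b\|e^{4\mu}\sum_{S\ni i,\,S\cap b\ne\emptyset}|\Gamma_S|$. The bonds meeting $S$ have total norm at most $J|S|$, so the upper right derivative of $\mu_i$ obeys

$$\dot\mu_i\le-(W-4Je^{4\mu})\sum_{S\ni i}|S||\Gamma_S|+2Je^{4\mu}.\tag{33}$$

While $\mu\le1/8$, this is at most $-(W-8J)\mu_i+4J$. Since $\mu(0)=0$, continuity gives $\mu\le5J/W<1/8$ throughout.

Finally, $\langle\mathbf 0|V_b|\mathbf 0\rangle$ is real and $\sum_b\|V_b\|\le NJ/2$. The second equation in (32) gives

$$\frac{d}{dt}\ln|G_*|^2\ge-NJ(e^{2\mu}-1)\ge-\frac{15NJ^2}{W}.$$

Hence $G_*$ never vanishes, the representation holds at all times, and Eq. (30) follows from Eq. (31).

## VIII. Conclusion

We have shown that local memory bounds the per-site return probability from below, uniformly in time and system size, once the initial state carries small independent errors. This turns the numerical trend of Ref. [4] into quantitative lower bounds for all four of its models. It also proves the conjectured divergence of the decoherence time whenever the spins are close to conserved operators. For random nearest-neighbor chains, the thermodynamic limit exists at all times and is approached with corrections of order $1/N$.

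The divergence for the chains of Ref. [7] inherits the assumption of limited level attraction. Our other results need no such assumption. We do not prove monotonicity in the disorder strength, which fails for thresholds too close to one, and the exponent in Eq. (23) is not optimized. For exactly error-free states our bound covers only Lorentzian disorder. Extending Eq. (23) to those states remains open.

Equation (3) may also be useful in experiments. Sampling an exponentially small return probability is impractical for large systems, whereas the Hamming distance requires only single-qubit measurements. Such measurements can now be used to place a lower bound on the intrinsic decoherence time.

## References

[1] M. Heyl, A. Polkovnikov, and S. Kehrein, Phys. Rev. Lett. **110**, 135704 (2013).

[2] J. C. Halimeh, N. Yegovtsev, and V. Gurarie, arXiv:1903.03109.

[3] T. I. Vanhala and T. Ojanen, arXiv:2209.10895.

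[4] Y.-L. Wu, D.-L. Deng, X. Li, and S. Das Sarma, *Intrinsic decoherence in isolated quantum systems*, arXiv:1610.03058.

[5] J. Z. Imbrie, J. Stat. Phys. **163**, 998 (2016).

[6] W. De Roeck, L. Giacomin, F. Huveneers, and O. Prośniak, arXiv:2408.04338.

[7] W. De Roeck, A. Hannani, and F. Huveneers, arXiv:2612.37679.

[8] D. S. Borgnia *et al.*, arXiv:2612.43760.

[9] D. S. Wild and Á. M. Alhambra, PRX Quantum **4**, 020340 (2023), arXiv:2210.11490.

[10] B. Pain, K. Khanwal, and S. Roy, arXiv:2305.06374.

[11] C. L. Sriram, S. K. Pal, and L. F. Santos, arXiv:2609.01606.

[12] D. A. Spielman and S.-H. Teng, J. ACM **51**, 385 (2004).

[13] K. Mahler, J. London Math. Soc. **37**, 341 (1962).

[14] F. Nazarov, M. Sodin, and A. Volberg, arXiv:math/0108213.

[15] E. H. Lieb and D. W. Robinson, Commun. Math. Phys. **28**, 251 (1972).

[16] S. Boucheron, G. Lugosi, and P. Massart, *Concentration Inequalities* (Oxford University Press, 2013), Theorem 3.1.

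[17] W. De Roeck and F. Huveneers, Commun. Math. Phys. **332**, 1017 (2014).

[18] P. Lloyd, J. Phys. C **2**, 1717 (1969).

[19] M. R. Herman, Comment. Math. Helv. **58**, 453 (1983).

[20] J. R. Kirkwood and L. E. Thomas, Commun. Math. Phys. **88**, 569 (1983).

[21] S. Bravyi, D. DiVincenzo, and D. Loss, Commun. Math. Phys. **284**, 481 (2008).
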